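\documentclass[12pt, a4paper]{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amssymb,amsfonts}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}

\begin{document}
\title[Factoriality of $q$-deformed Araki-Woods algebras]{A short proof of factoriality for $q$-deformed Araki-Woods algebras with a fixed vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hiai's $q$-deformed Araki-Woods von Neumann algebras are built from a parameter $-1<q<1$ and an orthogonal representation of $\R$ on a real Hilbert space $\CH_\R$. Bikram and Mukherjee, and independently Skalski and Wang, showed that they are factors when $\dim\CH_\R\geq 2$ and the representation fixes a unit vector. We give an elementary proof, free of Wick products, mixing estimates and modular theory. In the spectral representation of the generator attached to the fixed vector, the difference of its left and right actions is an affine function of the spectral variable. The kernel of this difference is then found from the orthogonality of eigenvectors.
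\end{abstract}
\maketitle

\section{Introduction}

The free Gaussian functor of Voiculescu realizes the free group factors on full Fock spaces. Bo\.zejko and Speicher \cite{BS} deformed it by a parameter $q\in(-1,1)$, and Shlyakhtenko \cite{Sh} deformed it by an orthogonal representation $(U_t)$ of $\R$ on the underlying real Hilbert space $\CH_\R$. Hiai \cite{Hiai} performed both deformations at once and obtained the $q$-deformed Araki-Woods von Neumann algebras $\Gamma_q(\CH_\R,U_t)''$.

Factoriality of these algebras was established in stages. For trivial $(U_t)$ and $\dim\CH_\R\geq2$ it is due to Ricard \cite{ER}, after partial results in \cite{BKS,Sn}. Bikram and Mukherjee \cite{BM}, and independently Skalski and Wang \cite{SW}, extended his theorem to all representations with a non zero fixed vector. Following further progress in \cite{BMRW}, Kumar, Skalski and Wasilewski \cite{KSW} settled the remaining cases. Our subject is the main theorem of \cite{BM}, which reads as follows.

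\begin{Theorem}\label{Main}
Let $-1<q<1$ and let $(U_t)$ be a strongly continuous orthogonal representation of $\R$ on a separable real Hilbert space $\CH_\R$ of dimension at least two. If some unit vector $\xi_0\in\CH_\R$ is fixed by every $U_t$, then $\Gamma_q(\CH_\R,U_t)''$ is a factor.
\end{Theorem}

The difficulty in \cite{ER,BM,SW} is to control the elements that commute with the generator $s=s_q(\xi_0)$. All three papers do this through a mixing property, proved by expanding arbitrary left and right Wick products and estimating the terms. The shortest earlier proof known to us is that of \cite{SW}. It combines a weakly null sequence of symmetries, the two Wick formulas, a convergence lemma for iterated commutators, and an approximation argument that depends on $s$ lying in the centralizer. The different method of \cite{KSW} rests on the conjugate variables of Miyagawa and Speicher \cite{MS} and on a theorem of Nelson \cite{Nel}, and it quotes Thm.~\ref{Main} for one of its cases.

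We replace the estimates by one exact formula. Let $d$ be the right-handed version of $s$, let $\nu_q$ be the distribution of $s$, and let $\CK$ be the kernel of the left annihilation operator of $\xi_0$. The Fock space is naturally $L^2(\nu_q;\CK)$, with $s$ acting as multiplication by the variable $\lambda$. We show that in this picture
\begin{align*}
s-d=\lambda G+Y,
\end{align*}
where $G$ and $Y$ are self-adjoint operators on $\CK$ that do not depend on $\lambda$, and $G$ is positive with kernel spanned by the vacuum. Null vectors of $\lambda G+Y$ for different $\lambda$ become orthogonal after applying $G^{1/2}$. As $\nu_q$ has no atoms, this determines $\ker(s-d)$, and the theorem follows.

Several ingredients are borrowed. The plan of passing through the generator masa is Ricard's \cite{ER}, and kernels of differences of left and right actions appear there and in \cite{Sn}. The commutation relation in Eq.~\eqref{LeftRight} is used in \cite{SW,PSW}. Lemma~\ref{Wold} is an instance of the known Wold decomposition for the $q$-commutation relation (see \cite{JSW,OPT}). Closest to our use of it is the work of Parekh, Shimada and Wen \cite{PSW}, who build a Riesz basis from the joint kernel of the left and right annihilation operators in order to prove maximal amenability for small $|q|$. Our last step, from the masa to the center, follows \cite[\S6]{BM}. What we have not seen elsewhere is the affine formula and its use in computing $\ker(s-d)$.

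The paper is arranged as follows. In \S\ref{Prelim} we recall the construction and state the three standard facts that we quote. The affine formula is proved in \S\ref{Generator}. In \S\ref{Factoriality} we deduce that $s$ generates a masa and prove Thm.~\ref{Main}.

\section{Preliminaries}\label{Prelim}

Throughout, $q$, $\CH_\R$, $(U_t)$ and $\xi_0$ are as in Thm.~\ref{Main}. Inner products are linear on the right, $[a,b]=ab-ba$, and $q^0=1$ also when $q=0$. We put $[n]_q=(1-q^n)/(1-q)$ and $[n]_q!=[1]_q\cdots[n]_q$, with $[0]_q!=1$.

\subsection{Hiai's Construction}
On the complexification $\CH_\C$ of $\CH_\R$, write $U_t=A^{it}$ with $A$ positive, self-adjoint and nonsingular. Let $\CH$ be the completion of $\CH_\C$ for the inner product $\langle\xi,\eta\rangle_U=\langle\frac{2}{1+A^{-1}}\xi,\eta\rangle_{\CH_\C}$. Since $A\xi_0=\xi_0$, we have
\begin{align}\label{Real}
\langle\xi_0,\xi\rangle_U=\langle\xi_0,\xi\rangle_{\CH_\C}\in\R,\qquad \xi\in\CH_\R.
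\end{align}
This is the only way in which the representation enters the proof.

The $q$-Fock space is the orthogonal sum $\CF_q(\CH)=\bigoplus_{n\geq0}\CF_n$. Here $\CF_0=\C\Omega$ for a unit vector $\Omega$, and $\CF_n$ is the completion of the algebraic tensor power $\CH^{\otimes n}$ for the form
\begin{align*}
\langle\xi_1\otimes\cdots\otimes\xi_n,\eta_1\otimes\cdots\otimes\eta_n\rangle_q=\sum_{\pi\in S_n}q^{i(\pi)}\prod_{j=1}^n\langle\xi_j,\eta_{\pi(j)}\rangle_U,
\end{align*}
where $i(\pi)$ counts inversions. For $\xi\in\CH$, the left creation operator $c_q(\xi)$ sends $\Omega$ to $\xi$ and $\zeta\in\CH^{\otimes n}$ to $\xi\otimes\zeta$. We set
\begin{align*}
s_q(\xi)=c_q(\xi)+c_q(\xi)^*,\qquad M_q=\Gamma_q(\CH_\R,U_t)''=\{s_q(\xi):\xi\in\CH_\R\}''.
\end{align*}
We quote three basic facts, all of which are also used in \cite{BM,SW}.

\begin{enumerate}
\item[(F1)] (\cite{BS}) The form $\langle\cdot,\cdot\rangle_q$ is positive definite and $c_q(\xi)$ is bounded. Its adjoint kills $\Omega$ and satisfies
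\begin{align}\label{Annihilation}
c_q(\xi)^*(\xi_1\otimes\cdots\otimes\xi_n)=\sum_{j=1}^nq^{j-1}\langle\xi,\xi_j\rangle_U\,\xi_1\otimes\cdots\otimes\widehat{\xi_j}\otimes\cdots\otimes\xi_n,
\end{align}
where the hat marks an omitted letter. In particular, $c_q(\xi)^*c_q(\eta)-q\,c_q(\eta)c_q(\xi)^*=\langle\xi,\eta\rangle_U1$.
\item[(F2)] (\cite{Hiai}) The vector $\Omega$ is separating for $M_q$.
\item[(F3)] (\cite[Thm.~1.10]{BKS}) For a unit vector $\xi\in\CH$, the spectral measure of $s_q(\xi)$ at $\Omega$ is the $q$-Gaussian law $\nu_q$, which is compactly supported and has no atoms.
\end{enumerate}
A direct proof that $\nu_q$ has no atoms is included in Rem.~\ref{NoAtoms}.

\subsection{An Element of the Commutant}
Let $r$ be the right creation operator of $\xi_0$, so that $r\Omega=\xi_0$ and $r\zeta=\zeta\otimes\xi_0$. It is bounded, because reversing the order of the letters is a unitary that carries $c_q(\xi_0)$ to $r$. Let $Q$ be the self-adjoint contraction that equals $q^n$ on $\CF_n$. From now on we write
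\begin{align*}
c=c_q(\xi_0),\qquad s=c+c^*,\qquad d=r+r^*,\qquad M_{\xi_0}=\{s\}''.
\end{align*}

\begin{Lemma}\label{Commutant}
One has $d\in M_q'$ and $[c^*,d]=Q$.
\end{Lemma}

\begin{proof}
Let $\xi\in\CH_\R$. Left and right creation operators commute, so $[c_q(\xi)^*,r^*]=0$. Appending $\xi_0$ to a word adds one last term to the sum in Eq.~\eqref{Annihilation}. Hence
\begin{align}\label{LeftRight}
[c_q(\xi)^*,d]=[c_q(\xi)^*,r]=\langle\xi,\xi_0\rangle_U\,Q.
\end{align}
For $\xi=\xi_0$ this is the second claim. The right hand side is self-adjoint by Eq.~\eqref{Real}, so taking adjoints gives $[c_q(\xi),d]=-\langle\xi,\xi_0\rangle_U\,Q$. Adding the two relations, we get $[s_q(\xi),d]=0$.
\end{proof}

\section{The Generator Algebra $M_{\xi_0}$}\label{Generator}

In this section we diagonalize $s$ and compute $s-d$ in the resulting picture. Let $\CK=\ker c^*$. This is a separable Hilbert space containing $\Omega$. For $h\in L^2(\nu_q)$ and $\eta\in\CK$, we write $h\cdot\eta$ for the element $\lambda\mapsto h(\lambda)\eta$ of $L^2(\nu_q;\CK)$. The $q$-Hermite polynomials are defined by $H_0=1$, $H_1(\lambda)=\lambda$ and $\lambda H_n=H_{n+1}+[n]_qH_{n-1}$.

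\begin{Lemma}\label{Wold}
There is a unitary $V:L^2(\nu_q;\CK)\to\CF_q(\CH)$ such that
\begin{align*}
V(h\cdot\eta)=h(s)\eta\quad\text{and}\quad V(H_n\cdot\eta)=c^n\eta
\end{align*}
for all $h\in L^\infty(\nu_q)$, $\eta\in\CK$ and $n\geq0$. The operator $V^*sV$ is multiplication by $\lambda$.
\end{Lemma}

\begin{proof}
Let $\eta,\zeta\in\CK$. From $c^*c=1+qcc^*$ we get $c^*c^n\eta=[n]_qc^{n-1}\eta$ for $n\geq 1$, by induction. It follows that
\begin{align*}
H_n(s)\eta=c^n\eta\quad\text{and}\quad\langle H_m(s)\eta,H_n(s)\zeta\rangle_q=\delta_{m,n}[n]_q!\,\langle\eta,\zeta\rangle_q.
\end{align*}
The case $\eta=\zeta=\Omega$ shows that $\langle H_m,H_n\rangle_{L^2(\nu_q)}=\delta_{m,n}[n]_q!$. Polynomials are dense in $L^2(\nu_q)$, so the map $p\cdot\eta\mapsto p(s)\eta$, for polynomials $p$, extends to an isometry $V$.

The range $\CL$ of $V$ is the closed span of the spaces $c^n\CK$. It contains $\CF_0$ and is invariant under $c$. Since $c^*\CF_n\subseteq\CF_{n-1}$, a vector of $\CF_n$ that is orthogonal to $c\CF_{n-1}$ lies in $\CK$. Thus $\CF_n\subseteq\CK+\overline{c\CF_{n-1}}$, and by induction $\CF_n\subseteq\CL$ for all $n$. So $V$ is unitary.

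By construction, $V^*sV$ is multiplication by $\lambda$. The formula for $h\in L^\infty(\nu_q)$ follows by the Borel functional calculus.
\end{proof}

Since $c^*Q=qQc^*$, the space $\CK$ is invariant under $Q$. Put
\begin{align*}
G=(1-Q)|_{\CK}\in\mathbf{B}(\CK).
\end{align*}
As $1-q^n>0$ for all $n\geq1$, the operator $G$ is positive and $\ker G=\C\Omega$. Let $Y\in\mathbf{B}(\CK)$ be the compression of $s-d$ to $\CK$; it is self-adjoint. The next lemma is the key to the proof.

\begin{Lemma}\label{Affine}
The operator $V^*(s-d)V$ is multiplication by $\lambda\mapsto\lambda G+Y$.
\end{Lemma}

\begin{proof}
Let $\eta\in\CK$. Then $c^*s\eta=c^*c\eta=\eta$, and $c^*d\eta=Q\eta$ by Lemma~\ref{Commutant}. Therefore
\begin{align*}
c^*(s-d)\eta=G\eta=c^*cG\eta,
\end{align*}
which says that $(s-d)\eta-cG\eta\in\CK$. As $cG\eta\perp\CK$, this difference is the orthogonal projection of $(s-d)\eta$ onto $\CK$, namely $Y\eta$. Since $cG\eta=sG\eta$, we obtain
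\begin{align*}
(s-d)\eta=sG\eta+Y\eta.
\end{align*}
Now $s-d$ commutes with $s$, by Lemma~\ref{Commutant}. So for every polynomial $p$,
\begin{align*}
(s-d)V(p\cdot\eta)=p(s)(sG\eta+Y\eta)=V(\lambda p\cdot G\eta+p\cdot Y\eta).
\end{align*}
The two operators in the statement are bounded and agree on a total set.
\end{proof}

\section{Factoriality}\label{Factoriality}

We first find the kernel of $s-d$ and conclude that $M_{\xi_0}$ is a masa. One more generator then suffices to make the center trivial.

\begin{Theorem}\label{Masa}
The following hold.
\begin{enumerate}
\item $\ker(s-d)=\{V(h\cdot\Omega):h\in L^2(\nu_q)\}$.
\item $M_{\xi_0}$ is a masa in $M_q$.
\end{enumerate}
\end{Theorem}

\begin{proof}
$(1)$ The inclusion $\supseteq$ follows from Lemma~\ref{Affine}, since $G\Omega=Y\Omega=0$. Conversely, let $F\in L^2(\nu_q;\CK)$ satisfy $(s-d)VF=0$. By Lemma~\ref{Affine}, we have $YF(\lambda)=-\lambda GF(\lambda)$ for all $\lambda$ in a set $E\subseteq\R$ of full measure. For $\lambda,\mu\in E$,
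\begin{align*}
0&=\langle F(\lambda),YF(\mu)\rangle_q-\langle YF(\lambda),F(\mu)\rangle_q\\
&=(\lambda-\mu)\,\langle G^{1/2}F(\lambda),G^{1/2}F(\mu)\rangle_q.
\end{align*}
So the vectors $G^{1/2}F(\lambda)$, $\lambda\in E$, are pairwise orthogonal. As $\CK$ is separable, they vanish for all but countably many $\lambda$. Countable sets are $\nu_q$-null by (F3). Hence $F(\lambda)\in\ker G=\C\Omega$ almost everywhere.

$(2)$ Let $x\in M_q$ commute with $s$. By Lemma~\ref{Commutant}, $x$ also commutes with $d$, so it leaves $\ker(s-d)$ invariant. Identify this kernel with $L^2(\nu_q)$ by means of $(1)$. The restriction of $x$ then commutes with multiplication by $\lambda$, and is therefore multiplication by some $h\in L^\infty(\nu_q)$. In particular $x\Omega=V(h\cdot\Omega)=h(s)\Omega$. By (F2), $x=h(s)\in M_{\xi_0}$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{Main}]
Let $x$ be in the center of $M_q$. By Thm.~\ref{Masa}, $x=h(s)$ for some $h\in L^\infty(\nu_q)$. Expand $h=\sum_{n\geq0}a_nH_n$ in $L^2(\nu_q)$.

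As $\dim\CH_\R\geq2$, we can pick a unit vector $\xi_1\in\CH_\R$ orthogonal to $\xi_0$. By Eq.~\eqref{Real}, $\langle\xi_0,\xi_1\rangle_U=0$. So $\xi_1\in\CK$, and $c_q(\xi_1)^*$ kills every $\xi_0^{\otimes n}$. Lemma~\ref{Wold} now gives
\begin{align*}
x\,s_q(\xi_1)\Omega&=V(h\cdot\xi_1)=\sum_{n\geq0}a_n\,\xi_0^{\otimes n}\otimes\xi_1,\\
s_q(\xi_1)\,x\Omega&=s_q(\xi_1)V(h\cdot\Omega)=\sum_{n\geq0}a_n\,\xi_1\otimes\xi_0^{\otimes n}.
\end{align*}
These two vectors are equal, and so are their components in each $\CF_{n+1}$. For $n\geq1$ we have $\xi_0^{\otimes n}\otimes\xi_1\neq\xi_1\otimes\xi_0^{\otimes n}$, because $\xi_0$ and $\xi_1$ are linearly independent. Hence $a_n=0$ for all $n\geq 1$, and $x=a_01$.
\end{proof}

\begin{Remark}
The fixed vector is needed in Lemma~\ref{Commutant}, to place the self-adjoint operator $d$ in $M_q'$. Thus the argument does not reach ergodic representations, which lie outside Thm.~\ref{Main} and are treated in \cite{KSW}. We also do not address the strong mixing of $M_{\xi_0}$ obtained in \cite{BM}.
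\end{Remark}

\begin{Remark}\label{NoAtoms}
The absence of atoms in (F3) can be checked without knowing the density of $\nu_q$, and Lemma~\ref{Wold} does not depend on it. Fix $\lambda\in\R$ and use that lemma to write
\begin{align*}
1_{\{\lambda\}}(s)\Omega=\sum_{n\geq0}b_n(1-q)^{n/2}\xi_0^{\otimes n},\qquad b_0=\nu_q(\{\lambda\}).
\end{align*}
The numbers $(1-q)^n[n]_q!=\prod_{k=1}^n(1-q^k)$ are bounded away from zero, so $(b_n)\in\ell^2$. The vector above is killed by $s-\lambda$. With $b_{-1}=0$, this means that $b_{n-1}+(1-q^{n+1})b_{n+1}=\lambda\sqrt{1-q}\,b_n$ for $n\geq0$. Hence $g(z)=\sum_n b_nz^n$ satisfies
\begin{align*}
(1-\lambda\sqrt{1-q}\,z+z^2)\,g(z)=g(qz),\qquad|z|<1.
\end{align*}
The roots of the quadratic factor have product $1$, so one of them, say $w$, has $|w|\leq1$. Put $z=\rho w$ and let $\rho\uparrow1$. The quadratic factor is $O(1-\rho)$, while $g(\rho w)=O((1-\rho)^{-1/2})$ by the Cauchy-Schwarz inequality. Thus $g(qw)=0$. The functional equation then gives $g(q^kw)=0$ for all $k\geq1$, and so $\nu_q(\{\lambda\})=g(0)=0$.
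\end{Remark}

\end{document}
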